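# Exact Existence Threshold for Stationary Kerr Combs in the Lugiato-Lefever Model with Anomalous Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact pump threshold for the existence of stationary Kerr combs in the Lugiato-Lefever model with anomalous dispersion, for every detuning $\alpha\le1$. Linear analysis locates a Turing bifurcation at the pump power $F_{\rm th}^2=1+(1-\alpha)^2$, but it cannot exclude finite-amplitude states at lower power. We prove that there are none: for $F\le F_{\rm th}$, the flat state is the only bounded stationary solution on the line. No assumption is made on amplitude, period or symmetry. Above $F_{\rm th}$, combs exist for every sufficiently small dispersion. It follows that, for each pump $F>1$, the lower limit of the detunings supporting a stationary comb is exactly $1-\sqrt{F^2-1}$. The proof combines a continuous family of barriers in phase space with an explicit polynomial that increases along the spatial dynamics.

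## I. Introduction

Kerr frequency combs are generated by pumping a nonlinear resonator with a continuous-wave laser. They are described by the Lugiato-Lefever equation (LLE) [1,2], whose parameters are the detuning $\alpha$, the pump amplitude $F$ and the dispersion $\beta$. A basic problem is to find the parameters for which a stationary comb can exist.

For anomalous dispersion, Balakireva, Coillet, Godey and Chembo [3] (see also ref. [4]) mapped the bifurcations of the flat states in the $\alpha$–$F^2$ plane. In their map, Turing rolls emerge along the parabola $F^2=1+(1-\alpha)^2$, supercritically for $\alpha<41/30$ and subcritically beyond. The local picture was established rigorously in refs. [5–7]. In particular, Godey [6] showed that no small bounded solution other than the flat state exists slightly below the supercritical part of the parabola.

These results leave open the possibility of large states below the parabola. A supercritical branch could fold back, and isolated branches could exist without ever meeting the flat state. Numerical continuation [8] and constructions of large combs from the nonlinear Schrödinger limit [9,10] follow particular families, so they cannot settle this question.

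The closest global result known to us is due to Mandel and Reichel [11]. On the side of negative detuning, their Theorem 2 excludes nonconstant $2\pi$-periodic stationary solutions when

$$\alpha<-\frac{72\pi^2F^4}{|\beta|}-\sqrt6\,F\Big(1+\frac{24\pi^2F^2}{|\beta|}\Big).$$

This bound diverges as $\beta\to0$. For $F^2=2$ and the value $\beta=-0.04$ used in ref. [3], it is about $-1.1\times10^5$.

In this article we replace it, for $F\ge1$, by $\alpha\le1-\sqrt{F^2-1}$, which reads $\alpha\le0$ in the same example. This is the best possible bound valid for all $\beta<0$. It also covers localized, quasiperiodic and spatially chaotic states.

The article is organized as follows. Section II recalls the model, and Sec. III states the result. Nonexistence is proved for $\alpha\le-4$ in Sec. IV, by a touching argument in the spirit of the sliding method [12]. The range $-4\le\alpha\le1$ is treated in Sec. V with an auxiliary function, a device also used to bound time averages [13]. Both arguments start from an angular momentum balance of the kind exploited in ref. [11]. Section VI deals with the combs above threshold, and the last section lists what remains open.

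## II. Model, equilibria and spatial dynamics

In the normalization of ref. [3], the intracavity field obeys

$$\frac{\partial\psi}{\partial\tau}=-(1+i\alpha)\psi+i|\psi|^2\psi-i\frac\beta2\frac{\partial^2\psi}{\partial\theta^2}+F,\tag{1}$$

with $2\pi$-periodicity in $\theta$, $F>0$ and $\beta<0$. In the variable $x=\theta\sqrt{2/|\beta|}$, stationary solutions satisfy

$$\psi''+(|\psi|^2-\alpha+i)\psi=iF.\tag{2}$$

A *stationary comb* is a nonconstant stationary solution of Eq. (1). It defines a bounded solution of Eq. (2) on $\mathbb R$, whatever the value of $\beta$.

If a solution $\psi$ is bounded, so are $\psi''$ and $\psi'$. The closure $\mathcal K$ of its orbit $\{(\psi(x),\psi'(x))\}$ is then a compact invariant set of Eq. (2).

The intensity $\rho=|\psi_{\rm e}|^2$ of a flat state $\psi_{\rm e}$ solves

$$F^2=\rho\,[1+(\rho-\alpha)^2].\tag{3}$$

For $\alpha<\sqrt3$ the right-hand side increases with $\rho$. The flat state is therefore unique, and $\rho\le1$ is equivalent to $F^2\le F_{\rm th}^2\equiv1+(1-\alpha)^2$.

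## III. Existence map

**Theorem.** *Let $\alpha\le1$.*

*(i) If $F\le F_{\rm th}$, then $\psi_{\rm e}$ is the only bounded solution of Eq. (2) on $\mathbb R$. In particular, no stationary comb exists for any $\beta<0$.*

*(ii) If $F>F_{\rm th}$, a stationary comb exists for every $\beta<0$ with $|\beta|$ small enough, namely under condition (26) below.*

*(iii) As $F$ decreases to $F_{\rm th}$, the supremum of $\|\psi-\psi_{\rm e}\|_\infty$ over all bounded solutions of Eq. (2) tends to zero.*

The whole left half of the Turing parabola, including its minimum $(\alpha,F^2)=(1,1)$, is thus an exact boundary of existence. At fixed $F>1$, there is no stationary comb for $\alpha\le1-\sqrt{F^2-1}$, while combs exist for $1-\sqrt{F^2-1}<\alpha\le1$ and small $|\beta|$. Part (iii) shows that the excitation is soft in a global sense: just above threshold, every stationary comb is small.

## IV. Far-detuned pump: $\alpha\le-4$

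Throughout this section, $\alpha\le-4$ and $F\le F_{\rm th}$. We construct regions of phase space, indexed by $\Delta>0$, whose boundaries no orbit can touch from the inside. They contain any given bounded orbit when $\Delta$ is large, and they force $\psi'=0$ as $\Delta\to0$.

### A. Moving center

Let $c$ be the flat state for the same pump at the detuning $\alpha-\Delta$. We set

$$\sigma=|c|,\quad\varepsilon=1-\sigma^2,\quad\kappa=\sigma^2-\alpha,\quad k=\kappa+\sigma^2,\quad M=k+\Delta .$$

These quantities are continuous in $\Delta$, and $M>k>\kappa>4$. With $\ell=\kappa+\Delta$ and $\ell_0=1-\alpha$, Eq. (3) gives

$$\sigma^2(1+\ell^2)=F^2\le1+\ell_0^2,$$

so that $0<\sigma<1$.

We also have $\sigma(1+\ell)\le1+\ell_0$. This is clear if $\ell\le\ell_0$. Otherwise it follows because $(1+\ell)^2/(1+\ell^2)$ decreases for $\ell\ge1$.

Since $\Delta=\ell-\ell_0+\varepsilon$ and $1+\ell=M+\varepsilon$, we obtain $\Delta\le(1-\sigma)M+(2-\sigma)\varepsilon$. Hence

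$$\frac{\sigma^2\Delta}{M}\le\varepsilon\Big[\frac{\sigma^2}{1+\sigma}+\frac{\sigma^2(2-\sigma)}M\Big]\le\frac34\,\varepsilon.\tag{4}$$

We write $\psi=(c/\sigma)(\sigma+a+ib)$ with $a,b$ real, and define $R=r^2=a^2+b^2$ and $v=2\sigma a+R$. Equation (2) becomes

$$a''=-(\kappa+v)a+b+\sigma(\Delta-v),\qquad b''=-(\kappa+v)b-a.\tag{5}$$

The angular momentum, kinetic energy and total energy are

$$J=ab'-ba',\qquad T=\tfrac12(a'^2+b'^2),\qquad E=T+\tfrac12\kappa R+\tfrac14v^2-\sigma\Delta a .$$

They satisfy

$$E'=-J,\qquad J'=-R+\sigma b(v-\Delta).\tag{6}$$

### B. Correction to the angular momentum

The term $\sigma b(R-\Delta)$ in $J'$ is large and changes sign. We cancel it exactly by adding a term $\sigma\chi(R)b'$ to $J$.

Define $\varphi\in(0,\pi/2)$ by $\varphi\cot\varphi=k/M$, and set

$$T_0=\tfrac14M^2\varphi^2,\qquad D(t,R)=(t+k)^2+4T_0+2tR,$$

$$\chi(R)=1-M\int_0^\infty\frac{dt}{D(t,R)}.\tag{7}$$

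A dot will denote $d/dR$. We have the identity

$$\partial_t\frac{(k+R)t+k^2+4T_0}{D}=-\frac{k+R}D-\frac{2t\,(4T_0-2kR-R^2)}{D^2}.$$

Integrating it over $t>0$ gives

$$(4T_0-2kR-R^2)\dot\chi=\Delta-R+(k+R)\chi.\tag{8}$$

Since $2\sqrt{T_0}=M\varphi=k\tan\varphi$, the measure $d\mathsf P=M\,dt/D(t,0)$ has total mass one on $(0,\infty)$. With $q=2t/D(t,0)$ and $z=qR/(1+qR)\in[0,1)$,

$$\chi=\int z\,d\mathsf P,\qquad R\dot\chi=\int z(1-z)\,d\mathsf P.\tag{9}$$

Thus $\chi$ is increasing and concave, and $\chi(0)=0$. By Eq. (8), its slope at the origin is

$$h\equiv\int q\,d\mathsf P=\frac\Delta{4T_0}=\frac{1-\varphi\cot\varphi}{M\varphi^2}\le\frac4{\pi^2M}<\frac19 .$$

Here we used that $(1-\varphi\cot\varphi)/\varphi^2=\sum_{n\ge1}2/(n^2\pi^2-\varphi^2)$ increases with $\varphi$. Together with Eq. (4), this yields

$$h\Delta\le\frac4{\pi^2},\qquad\sigma^2h\Delta\le\frac{3\varepsilon}{\pi^2}.\tag{10}$$

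Jensen's inequality gives $\chi\le hR/(1+hR)\le\frac12\sqrt{hR}$. We also introduce $\Lambda=\chi+2R\dot\chi=\int(3z-2z^2)\,d\mathsf P$. The bounds needed below are

$$0\le\dot\chi\le h,\qquad R\dot\chi\le\chi\le\min\Big(hR,\frac r6\Big),\qquad\Lambda\le\min\Big(\frac R3,\frac98\Big).\tag{11}$$

### C. Barrier function

We now seek a function whose derivative is a positive multiple of

$$Z=-J-\sigma\chi b'.$$

Let $\Psi_t$ be the flow of the planar vector field $Y=(a+\sigma\chi,\,b)$. By Eq. (11), $\|DY-{\rm Id}\|\le2r\dot\chi\le1/3$. Hence, for $t\ge0$, the map $\Psi_{-t}$ fixes the origin and satisfies $\|D\Psi_{-t}\|\le e^{-2t/3}$. It also multiplies $b$ by $e^{-t}$. Define

$$g=\int_0^\infty(\sigma\chi b)\circ\Psi_{-t}\,dt,\qquad I=2\int_0^\infty\det D\Psi_{-t}\,dt .$$

Then $g$ is $C^1$ in $(a,b)$ and jointly continuous in $(a,b,\Delta)$, and $I$ is continuous and positive. Because $r$ decreases along $\Psi_{-t}$,

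$$g=\sigma b\,\bar\chi\quad\text{with}\quad0\le\bar\chi\le\chi,\qquad\text{so that}\quad|g|\le R/6.\tag{12}$$

Consider the one-forms $\lambda=a\,db-b\,da$ and $\omega=\iota_Y(da\wedge db)=\lambda+\sigma\chi\,db$. Cartan's formula gives $\mathcal L_Y\lambda=-d(\sigma\chi b)+2\omega$, and we have $\Psi_{-t}^*\omega=(\det D\Psi_{-t})\,\omega$. Therefore

$$\lambda=\int_0^\infty\Psi_{-t}^*\mathcal L_Y\lambda\,dt=-dg+I\omega .$$

Along any solution, it follows that

$$\Phi\equiv E-g-T_0\qquad\text{obeys}\qquad\Phi'=IZ.\tag{13}$$

In the region $\Phi\le0$, the kinetic energy is bounded:

$$T\le T_0+\Delta r-\frac{11}6r^2\le T_0+\frac3{22}\Delta^2\le\frac54T_0.\tag{14}$$

The last step uses $\Delta^2=4T_0h\Delta\le16T_0/\pi^2$.

### D. Sign of the torque

Equations (5) and (6), with the identity $R'b'=4bT+2Ja'$, give

$$Z'=R-\sigma b(v-\Delta)+\sigma\chi[(\kappa+v)b+a]-\sigma\dot\chi\,(4bT+2Ja').$$

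We substitute $J=-Z-\sigma\chi b'$ and

$$4T=4\Phi+4g+(4T_0-2kR-R^2)+4\sigma a(\Delta-R)-2\sigma^2(a^2-b^2).$$

Equation (8) then removes the large terms proportional to $b$. What remains is

$$Z'=2\sigma\dot\chi a'\,Z-4\sigma\dot\chi b\,\Phi+S,\qquad S=\sigma^2S_1+S_2,\tag{15}$$

where, with $e=a-b$,

$$S_1=(1-\Lambda)e^2+\Lambda R+\sigma e\,[\chi+2\dot\chi\,b(a+b)]-4\dot\chi\bar\chi\,b^2,$$

$$S_2=\varepsilon(R+\sigma\chi a)-4\sigma^2\Delta\dot\chi\,ab+2\sigma^2\chi\dot\chi\,a'b' .$$

We first show that $S_1\ge0$, using Eqs. (11) and (12).

*First case: $\Lambda\le3/4$.* Since $|b(a+b)|\le\frac54R$, the third term of $S_1$ has modulus at most

$$\tfrac54\Lambda|e|\le\tfrac14e^2+\tfrac{25}{16}\Lambda^2\le\tfrac14e^2+\tfrac{25}{48}\Lambda R .$$

The last term has modulus at most $\frac49\Lambda R$. As $\frac{25}{48}+\frac49<1$, we get $S_1\ge0$.

*Second case: $3/4<\Lambda\le9/8$.* Since $0\le e^2\le2R$, the first two terms add up to at least $\min(\Lambda,2-\Lambda)R\ge\frac34R$. The others have total modulus at most

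$$\sqrt2\,r\chi+2r^3\dot\chi+4\chi^2\le\Big(\frac{\sqrt2}6+\frac13+\frac19\Big)R\le\frac34R .$$

Again $S_1\ge0$.

For $S_2$ we use $|a'b'|\le T$ and Eqs. (10), (11) and (14). Wherever $\Phi\le0$,

$$S\ge S_2\ge\Big[\frac56\varepsilon-\Big(2+\frac58\Big)\sigma^2h\Delta\Big]R\ge\Big(\frac56-\frac{63}{8\pi^2}\Big)\varepsilon R\ge\frac{\varepsilon R}{30}.\tag{16}$$

### E. Sliding the barrier

Let $\psi$ be a bounded solution with orbit closure $\mathcal K$, and let $\mathcal M(\Delta)=\max_{\mathcal K}\Phi$. This function is continuous on $(0,\infty)$. As $\Delta\to\infty$ we have $T_0\ge\pi^2\Delta^2/16\to\infty$, while $E-g$ stays bounded on $\mathcal K$ because $\sigma\Delta\le F$. Hence $\mathcal M\to-\infty$.

Suppose that $\mathcal M(\Delta)=0$ for some $\Delta>0$, and take the solution that passes through a maximizer at $x=0$. It stays in $\mathcal K$, so $\Phi\le0$ along it. In particular $\Phi(0)=Z(0)=0$.

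Equations (13) and (15) form a linear system for $(\Phi,Z)$ with continuous coefficients and source $(0,S)$. If $U(x,x')$ is its propagator, then

$$\Phi(x)=\int_0^xU_{12}(x,x')\,S(x')\,dx'.$$

We have $U_{12}(x',x')=0$, $\partial_xU_{12}=IU_{22}$ and $U_{22}(x',x')=1$. Thus $U_{12}>0$ for $0\le x'<x$ when $x$ is small. Since $\Phi\le0$, Eq. (16) forces $R\equiv0$ on a short interval. On that interval $\Phi=-T_0$, which contradicts $\Phi(0)=0$.

Consequently $\mathcal M(\Delta)<0$ for every $\Delta>0$, and Eq. (14) gives $|\psi'|^2\le\frac52T_0$ everywhere. When $\Delta\to0$ we have $\varphi\to0$ and $T_0\to0$. Hence $\psi$ is constant, which proves part (i) for $\alpha\le-4$.

## V. Pump near resonance: $-4\le\alpha\le1$

Here we exhibit a polynomial in $(\psi,\psi')$ that is nondecreasing along every solution. The notation is independent of Sec. IV.

### A. A monotone quantity

Assume $\rho\le1$, and set

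$$\gamma=1/\rho,\qquad\delta=\gamma-1\ge0,\qquad\mu=\rho-\alpha\in[\rho-1,\,5],\qquad m=\gamma\mu .$$

We write $\psi=\psi_{\rm e}(1+a+ib)$ with $a=\xi+\eta$ and $b=\xi-\eta$. Primes now denote derivatives with respect to $\sqrt\rho\,x$. With $w=\xi^2+\eta^2$ and $y=a+w$, Eq. (2) reads

$$\xi''=-(m+2y)\xi-y-\gamma\eta,\qquad\eta''=-(m+2y)\eta-y+\gamma\xi.\tag{17}$$

Define

$$T=\xi'^2+\eta'^2,\quad E=T+mw+y^2,\quad j=\eta\xi'-\xi\eta',\quad Q=\gamma w-by,\quad L=a+\mu b .$$

Equation (17) implies

$$E'=-2\gamma j,\qquad j'=-Q,\qquad(j+\tfrac12b')'=-\gamma(w+\tfrac12L).$$

We introduce the constants

$$\Gamma_0=\tfrac34+\tfrac{29}{20}\delta+\tfrac12m+\mu,\qquad\Gamma=\Gamma_0+\tfrac34m\mu\ge\Gamma_0 .$$

The auxiliary function is $W=W_1+W_2+W_3+W_4$, where

$$\begin{aligned}
W_1&=-\rho\,(j+\tfrac12b')E,\\
W_2&=-\tfrac18(a^2-b^2)(a'-\mu b')-\tfrac14ab\,(b'+\mu a'),\\
W_3&=-(\Gamma+\xi+w)\,j,\\
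W_4&=\tfrac1{10}[(\eta+2w)\eta'-ww'].
\end{aligned}\tag{18}$$

The first term controls large amplitudes. The value of $\Gamma$ removes the monomial $\xi^3$ from $W'$, which is necessary at threshold. Differentiation gives

$$\begin{aligned}
W_1'&=2j^2+jb'+(w+\tfrac12L)(T+mw+y^2),\\
W_2'&=-\tfrac12LT+\tfrac14\big[(m+2y)Lw+y(a^2-b^2+2\mu ab)+(\gamma b-ma)w\big],\\
W_3'&=-j(\xi'+w')+(\Gamma+\xi+w)Q,\\
W_4'&=\tfrac1{10}\big[\eta'^2+2\eta'w'-w'^2-2wT+(\eta+2w)\eta''\big]+\tfrac15w\big[(m+2y)w+ay\big].
\end{aligned}$$

We collect the terms containing first derivatives with the help of $4wT=w'^2+4j^2$, and replace $\eta''$ using Eq. (17). The result is

$$W'=\tfrac1{10}(\eta'+w'-5j)^2+\tfrac3{10}j^2+V(\xi,\eta).\tag{19}$$

Sorted by degree, the polynomial $V$ is

$$\begin{aligned}
10V={}&(20\Gamma-1-m)\eta^2+\delta(10\Gamma w+\xi\eta)\\
&+27\xi^2\eta+38\xi\eta^2+5\eta^3+(8m+12\delta)\eta w+20\mu\,\xi\eta(\xi-\eta)\\
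&+w\big[15\xi^2+70\xi\eta+39\eta^2+20\mu(\xi^2-\eta^2)+(12m+10\delta)w\big]\\
&+w^2\big[26\xi+42\eta+10\mu(\xi-\eta)\big]+14w^3 .
\end{aligned}\tag{20}$$

We shall prove that $V>0$ whenever $w>0$.

### B. Inversion and four positive polynomials

The inversion $X=\xi/w$, $H=\eta/w$ lowers the degree of the problem from six to four. With $s=X^2+H^2=1/w$, Eq. (20) and $\Gamma\ge\Gamma_0$ give $10V/w^3\ge P$, where

$$\begin{aligned}
P=P_0+10\mu N+s\big[&(29\delta+9m+20\mu)H^2+(8m+12\delta)H\\
&+12m+10\delta+\delta(10\Gamma_0s+XH)\big].
\end{aligned}\tag{21}$$

Here $N=(X-H)(2XH+2X+2H+1)$, and $P_0$ is the first of the four polynomials $P_i=A_iX^2+2B_iX+C_i$ defined in Table I.

**Table I.** Coefficients of the polynomials $P_i$.

| $i$ | $A_i$ | $B_i$ | $C_i$ |
|---|---|---|---|
| 0 | $14H^2+27H+15$ | $19H^2+35H+13$ | $14H^4+5H^3+39H^2+42H+14$ |
| 1 | $159H^2+167H+175$ | $-31H^2+35H+38$ | $159H^4+45H^3-H^2-8H+14$ |
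| 2 | $70H^2+92H+52$ | $86H^2+140H+47$ | $63H^4+24H^3+174H^2+178H+48$ |
| 3 | $54H^2+31H+9$ | $29H^2+35H+8$ | $34H^4+9H^3+52H^2+44H+10$ |

Each $A_i$ has a negative discriminant and is therefore positive. The determinants $D_i=A_iC_i-B_i^2$ can be written as

$$\begin{aligned}
D_0={}&H^4(14H+16)^2+H^2(274H^2+386H+136)+(60H^2+98H+41),\\
D_1={}&H^4(25281H^2+33708H+12000)+H^2(22220H^2+8606H+900)\\
&+(946H^2-1722H+1006),\\
D_2={}&H^4(4410H^2+7476H+3200)+H^2(6168H^2+5636H+1300)\\
&+(400H^2+512H+187)+(30H^2-10)^2,\\
D_3={}&H^4(1836H^2+1540H+330)+H^2(2222H^2+2039H+470)\\
&+(213H^2+146H+26).
\end{aligned}$$

Every trinomial in parentheses has a negative discriminant, so $D_i>0$. Hence all four $P_i$ are strictly positive on $\mathbb R^2$.

### C. Positivity over the detuning range

At fixed $\rho$, the expression (21) is affine in $\mu$. It suffices to prove $P>0$ at the two ends of the interval $[\rho-1,5]$.

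*First case: $\mu=5$.* Then $m=5+5\delta$ and

$$P=P_1+\delta s\,[74H^2+52H+70+10\Gamma_0s+XH].$$

The bracket is positive, because $74H^2+52H+70>0$, $\Gamma_0>1$ and $|XH|\le s/2$. Thus $P>0$.

*Second case: $\mu=\rho-1$.* Put $\nu=1-\rho=\delta/(1+\delta)\in[0,1)$, so that $\mu=-\nu$ and $m=-\delta$. Using $\delta=\nu(1+\delta)$ and $XH\ge-s/2$, we find

$$P\ge P_0+\nu\Big[-10N+s(4H-2)+\delta s(20H^2+4H-2)+\big(7+\tfrac{13}2\delta+\tfrac{19}2\delta^2\big)s^2\Big].$$

We have $20H^2+4H-2\ge-\frac{11}5$ and $\frac52(\delta s)^2-\frac{11}5\delta s\ge-\frac12$. Therefore

$$P\ge P_0+\nu G+\Omega s^2,\qquad\Omega=\nu\big(7+\tfrac{13}2\delta+7\delta^2\big),\tag{22}$$

where

$$\begin{aligned}
G&=-10N+s(4H-2)-\tfrac12\\
&=-(16H+22)X^2+(20H^2-10)X+4H^3+18H^2+10H-\tfrac12 .
\end{aligned}$$

For every real $t$ we have $s^2\ge H^4+2(H^2+t)X^2-t^2$. The choices $t=1$ and $t=(4+5H)/10$ give, respectively,

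$$4P_0+G+7s^2\ge P_2>0,\qquad P_0+G+20s^2\ge P_3>0.\tag{23}$$

The right-hand side of Eq. (22) is affine in $(\nu,\Omega)$ and nondecreasing in $\Omega$. We have shown that it is positive at $(0,0)$, $(\frac14,\frac74)$ and $(1,20)$. It is thus positive on and above the polygonal line joining these points, that is, whenever $0\le\nu\le1$ and

$$\Omega\ge\max\big\{7\nu,\ \tfrac13(73\nu-13)\big\}.$$

Our $\Omega$ clearly satisfies $\Omega\ge7\nu$. For the second condition,

$$(1+\delta)\Big[\Omega-\frac{73\nu-13}3\Big]=7\delta\Big(\delta-\frac12\Big)^2+\Big(\frac{27}2\delta^2-\frac{59}4\delta+\frac{13}3\Big)>0,$$

since the last trinomial has a negative discriminant. Hence $P>0$ in this case too, and $V>0$ for $w>0$.

### D. Bounded solutions

Along a bounded solution, $W$ is bounded and $W'\ge V\ge0$. Thus $V$ is integrable over the line. It is also uniformly continuous, so it tends to zero at both ends.

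Since $V$ vanishes only at the origin, $(\xi,\eta)\to0$ at both ends. The second derivatives are bounded, so $(\xi',\eta')\to0$ as well. The nondecreasing function $W$ then has the limit zero at both ends, and it vanishes identically. Hence $V\equiv0$ and $\psi\equiv\psi_{\rm e}$. This completes the proof of part (i).

## VI. Combs above threshold

### A. Existence and influence of the dispersion parameter $\beta$

Part (ii) is a standard degree argument, close to the global bifurcation analysis of ref. [11]. Let $\alpha\le1$ and $\rho>1$. On perturbations of $\psi_{\rm e}$ proportional to $\cos px$, the linearization of Eq. (2) is a real $2\times2$ matrix with determinant

$$d(p)=(p^2+\alpha-2\rho)^2-(\rho^2-1).\tag{24}$$

For $p\ge0$, this is negative exactly when $p_-<p<p_+$, where $p_\pm^2=2\rho-\alpha\pm\sqrt{\rho^2-1}>0$.

Fix $p$ with $\max(p_-,p_+/2)<p<p_+$. On even continuous functions of period $2\pi/p$, Eq. (2) is the compact fixed-point problem

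$$\psi=(-\partial_x^2+\alpha-i)^{-1}\big(|\psi|^2\psi-iF\big).\tag{25}$$

By Theorem 1 of ref. [11], rescaled to this period, every solution satisfies $\|\psi\|_\infty\le F(1+12\pi^2F^2/p^2)$. Lowering $F$ to zero then shows that the Leray–Schauder degree on a large ball equals $+1$.

The index of $\psi_{\rm e}$ is the product of the signs of $d(np)$ over $n\ge0$. Only the factor $n=1$ is negative and none vanishes, so the index is $-1$. Another solution must therefore exist, and it is nonconstant because the flat state is unique.

This solution is $2\pi$-periodic in $\theta$ if $p$ is an integer multiple of $\sqrt{|\beta|/2}$. Such a $p$ can be chosen as soon as

$$\sqrt{|\beta|/2}<p_+-\max(p_-,\,p_+/2),\tag{26}$$

which proves part (ii).

### B. Softness of the onset

We need an amplitude bound that is uniform for $F$ in a bounded interval. With $n=|\psi|^2$ and

$$\mathcal E=\tfrac12|\psi'|^2+\tfrac14n^2-\tfrac12\alpha n-F\,{\rm Im}\,\psi,$$

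Eq. (2) gives

$$\mathcal E''=n-F\,{\rm Re}\,\psi,\qquad n''=4\mathcal E-3n^2+4\alpha n+6F\,{\rm Im}\,\psi .$$

Suppose that $\mathcal E_*=\max_{\mathcal K}\mathcal E$ is large. Then $n\le3\sqrt{\mathcal E_*}$ on $\mathcal K$. At a maximum of $\mathcal E+n/(20\sqrt{\mathcal E_*})$ over $\mathcal K$, we have $\mathcal E\ge\mathcal E_*-1$. The second derivative of this function at that point is at least

$$\tfrac{11}{20}n-F\sqrt n+\tfrac15\sqrt{\mathcal E_*}-O(1).$$

This is positive for large $\mathcal E_*$, which is impossible at a maximum. All bounded solutions are therefore uniformly bounded.

If part (iii) failed, there would be pumps $F_l\downarrow F_{\rm th}$ and bounded solutions $\psi_l$ whose values at $x=0$, after translation, stay a fixed distance from the flat state. A subsequence would converge locally uniformly to a bounded solution at $F=F_{\rm th}$ that differs from the flat state. This contradicts part (i).

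## VII. Conclusion

We have shown that, for anomalous dispersion and every detuning $\alpha\le1$, the LLE admits a stationary comb for some $\beta<0$ if and only if $F^2>1+(1-\alpha)^2$. In this half-plane, the bifurcation line of ref. [3] is thus the exact boundary of existence. No folded branch, isolated branch or soliton lies on or below it, and every stationary comb shrinks to the flat state as the line is approached from above.

The theorem concerns states that are stationary in the rotating frame, and it makes no claim about drifting, breathing or temporally chaotic solutions. Part (i) fails for $41/30<\alpha<2$, where small subcritical states exist [5,6]. The interval $1<\alpha\le41/30$ is not covered by our proof, and we conjecture that the theorem holds there as well.
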